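\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmabfp}{Theorem ABFP}
\newtheorem*{thmfm}{Theorem FM}
\newtheorem*{thmm}{Theorem M}
\newtheorem*{thmz}{Theorem Z}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\CC{\widehat{\mathbb C}}
\def\A{{\cal A}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phi{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On polynomial automorphisms with a dense basin of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
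\maketitle

\begin{abstract}
Arosio, Benini, Forn\ae ss and Peters have recently shown that the basin of an attracting fixed point of a holomorphic automorphism of $\C^2$ can be dense without being the whole space. Their maps come from a category argument and are transcendental. No polynomial automorphism of $\C^2$ has this property.

We settle the polynomial case of the problem in every dimension $n\geq4$. Namely, we write down a polynomial automorphism of $\C^n$ with rational coefficients and with an attracting fixed point whose basin is dense, while the complement of the basin has infinite Lebesgue measure. We also give a polynomial automorphism of $\C^3$ which is conjugate to a linear map on a dense Fatou--Bieberbach domain. This domain has asymptotic density zero.
\end{abstract}

\section{Introduction}\label{s1}

We write $\N$ and $\Z_+$ for the positive and the non-negative integers, $\D$ for the open unit disc and $\CC$ for the Riemann sphere. The space $\C^n$ is given the norm $\|z\|=\max|z_j|$, and $\vol$ denotes its Lebesgue measure. Balls are open and Euclidean. On $\CC$ we use the chordal metric
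$$
\chi(s,s')=\frac{|s-s'|}{\sqrt{(1+|s|^2)(1+|s'|^2)}},
$$
and $\diam$ always refers to $\chi$. An {\it automorphism} of $\C^n$ is a biholomorphic map of $\C^n$ onto itself. It is called {\it polynomial} if both the map and its inverse have polynomial components. The $k$-th iterate of a map $f$ is denoted by $f^k$. A {\it Fatou--Bieberbach domain} is a proper subdomain of $\C^n$ biholomorphic to $\C^n$.

\subsection{The main question}

\begin{definition}\rm
A fixed point $q$ of an automorphism $f$ of $\C^n$ is {\it attracting} if all eigenvalues of $f'(q)$ lie in $\D$. Its {\it basin} is the open set $\{z\in\C^n:f^k(z)\to q\}$. We say that the basin is {\it proper} if it differs from $\C^n$.
\end{definition}

Every proper basin is a Fatou--Bieberbach domain, see Rosay and Rudin \cite{rr}. Dense Fatou--Bieberbach domains are also constructed in \cite{rr}, and Wold \cite{wold} obtained one as the basin of a sequence of automorphisms. Peters, Vivas and Wold \cite{pvw} proved that a generic volume preserving automorphism has a saddle point with a dense stable manifold. Whether a single automorphism can have a dense proper basin was decided only recently, by Arosio, Benini, Forn\ae ss and Peters \cite{abfp}.

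\begin{thmabfp}
There is an automorphism of $\C^2$ with an attracting fixed point whose basin is dense and proper.
\end{thmabfp}

Their proof applies the Baire theorem in an infinite dimensional group of automorphisms preserving both coordinate axes. The only polynomial members of this group are linear. Thus the following case of the problem is left open.

\begin{question}\label{q0}
Can a polynomial automorphism of $\C^n$ have a dense proper basin$\,?$
\end{question}

In low dimensions the answer follows at once from the classification of Friedland and Milnor \cite{fm}. We record this known fact for comparison.

\begin{proposition}\label{low}
If $n\leq2$, then every dense basin of a polynomial automorphism of $\C^n$ is equal to $\C^n$.
\end{proposition}

The obstacle is a non-empty open set of points escaping to infinity. The same obstacle is present, in every dimension, for the regular automorphisms of Sibony \cite{sib}; see \cite{gs} for the dynamics of more general ones. To our knowledge, Question~\ref{q0} has not been answered for any $n\geq3$.

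\subsection{Results in dimensions four and higher}

We answer Question~\ref{q0} affirmatively for all $n\geq4$. The case $n=3$ remains open.

\begin{theorem}\label{main}
The origin is an attracting fixed point of the polynomial automorphism
\begin{equation}\label{F}
F(t,w,x,y)=\Bigl(\frac t{256},\ \frac x4,\ \frac w4+256\,x^{13}(t^{16}x^4-2y^4),\ \frac y8+\frac{t^{20}x^{17}}{2^{24}}\Bigr)
\end{equation}
of $\C^4$. Its basin $\A$ is dense in $\C^4$, and $\vol(\C^4\setminus\A)=\infty$.
\end{theorem}

\begin{corollary}\label{alln}
For every $n\geq4$, some polynomial automorphism of $\C^n$ with rational coefficients has a basin which is a dense Fatou--Bieberbach domain with boundary of infinite Lebesgue measure.
\end{corollary}

\subsection{Results in dimension three}

We derive Theorem~\ref{main} from the properties of a map of $\C^3$. For the rest of the paper we set
$$
a=2^{-10},\qquad \lambda=2^{21},\qquad p(x,y)=x^{13}(x^4-2y^4)
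$$
and
\begin{equation}\label{G}
G(w,x,y)=\bigl(ax,\ aw+p(x,y),\ \lambda y+x^{17}\bigr).
\end{equation}
Solving successively for $x$, $y$ and $w$, we see that $G$ is a polynomial automorphism. Its Jacobian is $-a^2\lambda=-2$, so $G$ multiplies volumes by $4$. The origin is a saddle point of $G$, with the linear part $L(w,x,y)=(ax,aw,\lambda y)$. For $z=(w,x,y)$, let
$$
r(z)=\max\{|w|,|x|\},\qquad \rho(z)=\max\{1,|y|\}^{1/3},\qquad \theta(z)=r(z)\rho(z).
$$
We call $T=\{z\in\C^3:\theta(z)<1/2\}$ the {\it funnel} and consider the open set
$$
\Omega=\bigcup_{k=0}^\infty G^{-k}(T).
$$

\begin{theorem}\label{dense}
The set $\Omega$ is dense in $\C^3$.
\end{theorem}

\begin{theorem}\label{shape}
The set $\Omega$ is a domain, $G(\Omega)=\Omega$, and the following statements hold.
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{shape}.1)}] There is a biholomorphic map $\Phi$ of $\Omega$ onto $\C^3$ such that $\Phi\circ G=L\circ\Phi$.
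\item[{\rm(\ref{shape}.2)}] The Green function $\Gamma=\lim\limits_{k\to\infty}17^{-k}\log^+\|G^k\|$ exists, vanishes on $\Omega$ and satisfies
$$
\vol\{z:\|z\|\leq R,\ \Gamma(z)=0\}=O(R^6/\log R)\quad\text{as $R\to\infty$}.
$$
\end{itemize}
\end{theorem}

Thus the orbits of all but a vanishing proportion of the points of a large polydisc grow doubly exponentially, and yet such points form a nowhere dense set. In particular, $\Gamma$ is discontinuous wherever it is positive.

\begin{remark}\rm
Near infinity, $G$ acts on the ratio $s=x/y$ approximately as the rational map $g(s)=1-2s^{-4}$, whose Julia set is $\CC$. The direction $s=0$, in which the nonlinear terms of $G$ vanish, leads into the funnel, and its preimages under $g$ are dense. The interaction of indeterminacy points with the map induced at infinity was studied for polynomial endomorphisms of $\C^2$ by Dinh, Dujardin and Sibony \cite{dds}.

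Competing attractors of $F$ are excluded because $F$, although it contracts the Euclidean volume, multiplies the form $t^{-2}dt\wedge dw\wedge dx\wedge dy$ by $-2$. A volume form with poles on an invariant hypersurface plays a similar role in \cite{abfp}. Our proofs do not rely on the results of these two papers.
\end{remark}

\subsection{The structure}

Section~\ref{s2} gives two sufficient conditions for a set to meet $\Omega$. Section~\ref{s3} compares $G$ with $g$. These tools are combined in Section~\ref{s4} to prove Theorem~\ref{dense}. There we show that the images of a ball missing $\Omega$ would be squeezed into such thin sets that their volumes could not grow. Theorem~\ref{shape} is proved in Section~\ref{s5}. Section~\ref{s6} contains the proofs of Theorem~\ref{main}, Corollary~\ref{alln} and Proposition~\ref{low}. We close with some questions in Section~\ref{s7}.

\section{The funnel}\label{s2}

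For $z=(w,x,y)\in\C^3$ and $k\in\Z_+$, we write $z_k=(w_k,x_k,y_k)=G^k(z)$ and regard $w_k,x_k,y_k$ as functions of $z$. Thus
\begin{equation}\label{rec}
w_{k+1}=ax_k,\qquad x_{k+1}=aw_k+p(x_k,y_k),\qquad y_{k+1}=\lambda y_k+x_k^{17}.
\end{equation}

\subsection{Orbits in and near the funnel}

\begin{lemma}\label{trap}
For $z\in T$ and $k\in\Z_+$,
$$
\theta(z_k)\leq2^{-k}\theta(z),\qquad r(z_k)\leq3a^kr(z),\qquad |y_k|\leq\lambda^k(|y|+1).
$$
In particular, $G(T)\subseteq T$, and $\Omega$ is a domain satisfying $G(\Omega)=\Omega$.
\end{lemma}

\begin{proof}
On $T$ we have $|x|<1$, and therefore
\begin{equation}\label{psmall}
|p(x,y)|\leq3r(z)^{13}\rho(z)^{12}=3\theta(z)^{12}r(z).
\end{equation}
Hence $r(z_1)\leq(a+3\theta(z)^{12})r(z)\leq2ar(z)$. Also $\rho(z_1)\leq(\lambda+1)^{1/3}\rho(z)\leq2^8\rho(z)$. Thus $\theta(z_1)\leq\theta(z)/2$, which gives the first estimate. It follows that $\sum_j3a^{-1}\theta(z_j)^{12}<1$, and so
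$$
r(z_k)\leq a^kr(z)\prod_{j<k}\bigl(1+3a^{-1}\theta(z_j)^{12}\bigr)\leq3a^kr(z).
$$
The third estimate follows from (\ref{rec}) and $|x_j|<1$. Finally, $T$ is star-shaped, and so $\Omega$ is the union of an increasing sequence of domains $G^{-k}(T)$. Its invariance is then clear.
\end{proof}

Next we consider orbits whose second coordinate stays bounded. Put $\xi_k=|x_k||y_k|^{1/3}$.

\begin{lemma}\label{convex}
Let $n\geq2$, $|y_0|\geq2$ and $|x_k|\leq1$ for $0\leq k\leq n$. Then
\begin{equation}\label{slow}
2\leq\Bigl|\frac{y_k}{y_{k-1}}\Bigr|^{1/3}\leq2^8,\qquad |w_k||y_k|^{1/3}\leq\frac{\xi_{k-1}}4,\qquad
\theta(z_k)\leq\max\Bigl\{\xi_k,\frac{\xi_{k-1}}4\Bigr\}
\end{equation}
for $1\leq k\leq n$. Moreover, if $1\leq k<n$ and $\xi_k\geq2$, then $\xi_0\geq2^{13^k}$ or $\xi_n\geq2^{13^{n-k}}$.
\end{lemma}

\begin{proof}
By induction, $(\lambda-1)|y_{k-1}|\leq|y_k|\leq(\lambda+1)|y_{k-1}|$. Together with $w_k=ax_{k-1}$, this gives (\ref{slow}). Since $|x_k|\leq|y_k|$, we have $|p(x_k,y_k)|\geq|x_k|^{13}|y_k|^4$. By (\ref{rec}) and (\ref{slow}),
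$$
\xi_k^{13}\leq(|x_{k+1}|+a|w_k|)|y_k|^{1/3}\leq\max\{\xi_{k-1},\xi_{k+1}\}\quad\text{for $1\leq k<n$}.
$$
Let $\xi_k\geq2$. Suppose first that $\xi_{k+1}\geq\xi_k^{13}$. Then $\xi_{k+1}^{13}>\xi_k$. If $k+1<n$, the same inequality at $k+1$ forces $\xi_{k+2}\geq\xi_{k+1}^{13}$. Continuing in this way, we get $\xi_n\geq2^{13^{n-k}}$. Otherwise $\xi_{k-1}\geq\xi_k^{13}$, and the same argument in the opposite direction gives $\xi_0\geq2^{13^k}$.
\end{proof}

\subsection{Two ways of meeting $\Omega$}

\begin{lemma}\label{entry}
Let $\Delta\subset\C$ be a closed disc and $\phi=(w,x,y)$ be a holomorphic map from a neighborhood of $\Delta$ to $\C^3$. Assume that $|y|\geq\max\{2,|w|\}$ on $\Delta$, that $|x|>1$ on $\partial\Delta$ and that $x$ has a zero in $\Delta$. Then $\phi(\Delta)$ meets $\Omega$.
\end{lemma}

\begin{proof}
Here $w_k,x_k,y_k$ stand for the components of $G^k\circ\phi$. Let
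$$
D_k=\{\zeta\in\Delta:|x_j(\zeta)|<1\ \text{for}\ 0\leq j\leq k\}.
$$
These are open subsets of $\C$. We claim that $|x_k|=1$ on $\partial D_k$ and that $x_k$ has a zero in $D_k$. For $k=0$ this follows from the assumptions.

Suppose that the claim holds for $k$. On $\overline{D_k}$ we have $|y_k|\geq\max\{2,|w_k|\}$. Indeed, this is assumed for $k=0$, while for $k\geq1$ we have $|y_k|\geq|y_0|$ and $|w_k|\leq a$. Hence
$$
|p(x_k,y_k)|\geq|y_k|^4\geq a|w_k|+2\quad\text{on $\partial D_k$}.
$$
The function $p(x_k,y_k)$ has a zero in $D_k$. By Rouch\'e's theorem, which is valid on every bounded open set, so does $x_{k+1}=p(x_k,y_k)+aw_k$. Furthermore, $|x_{k+1}|\geq2$ on $\partial D_k$. Hence $\overline{D_{k+1}}\subset D_k$, and therefore $|x_{k+1}|=1$ on $\partial D_{k+1}$. The claim is proved.

Choose $n\geq2$ with $2^{13^{n-1}}>\max_\Delta|y|^{1/3}$ and a zero $\zeta\in D_n$ of $x_n$. At this point $\xi_n=0$ and $\xi_0<2^{13^{n-1}}$. Lemma~\ref{convex} yields $\xi_{n-1}<2$, and then $\theta(z_n)<1/2$ by (\ref{slow}). Thus $\phi(\zeta)\in\Omega$.
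\end{proof}

\begin{lemma}\label{stay}
Let $U\subset\C^3$ be a ball on which $|y|\geq2$ and $|x_k|\leq1$ for all $k\in\Z_+$. Then $U$ meets $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $U\cap\Omega=\varnothing$. The function $\xi_0$ is bounded on $U$, and $\xi_n\leq2^{8n}|y|^{1/3}$. Applying Lemma~\ref{convex} with $n\to\infty$, we find $k_0$ such that $\xi_k<2$ on $U$ for $k\geq k_0$. Since $\theta(z_k)\geq1/2$, it follows from (\ref{slow}) that
\begin{equation}\label{band}
1/2\leq\xi_k<2\quad\text{on $U$ for $k>k_0$}.
\end{equation}
By (\ref{rec}), $|\lambda^{-k}y_k-y|\leq1$. Thus for $k>k_0$ the functions $\lambda^{k/3}|x_k|$ lie on $U$ between two positive constants independent of $k$.

From now on all quantities are evaluated at the center of $U$. Let $\partial$ be the derivative along a vector $e\in\C^3$, and put $u_k=\partial x_k/x_k$ and $v_k=\partial y_k/y_k$ for $k>k_0$. By the Cauchy estimates, the sequence $\{u_k\}$ is bounded for every $e$. We shall find $e$ for which it is not.

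Let $\beta_k=aw_k/x_{k+1}$. For $k>k_0$, (\ref{slow}) and (\ref{band}) give
$$
|\beta_k|=\frac{a|w_k||y_k|^{1/3}}{\xi_{k+1}}\Bigl|\frac{y_{k+1}}{y_k}\Bigr|^{1/3}\leq2^8a=\frac14.
$$
Differentiating (\ref{rec}) and using $|x_k|\leq1$ and $y_k\to\infty$, we obtain
\begin{align*}
u_{k+1}&=\beta_ku_{k-1}+(1-\beta_k)\bigl((13+o(1))u_k+(4+o(1))v_k\bigr),\\
v_{k+1}&=(1+o(1))v_k+o(1)u_k,
\end{align*}
where the coefficients do not depend on $e$. Consequently, there is $j>k_0+1$, independent of $e$, such that for $k\geq j$ the inequality $\max\{|u_{k-1}|,|v_k|\}\leq|u_k|$ implies
$$
|u_{k+1}|\geq\Bigl(\frac34\cdot8-\frac14\Bigr)|u_k|\geq5|u_k|\quad\text{and}\quad|v_{k+1}|\leq2|u_k|.
$$
Since $G^j$ is an automorphism, we can choose $e$ with $\partial z_j=(0,x_j,0)$. Then $u_j=1$ and $u_{j-1}=v_j=0$. By induction, $|u_k|\geq5^{k-j}$ for $k\geq j$, which is a contradiction.
\end{proof}

\section{Directions at infinity}\label{s3}

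\subsection{The rational map}

The map $g(s)=1-2s^{-4}$ has two critical points, $0$ and $\infty$, and
$$
0\mapsto\infty\mapsto1\mapsto-1\mapsto-1.
$$
Hence the following classical result applies to it, see \cite[Corollary~16.5 and Theorem~19.6]{mil}.

\begin{thmm}
Let $g$ be a rational map of degree at least $2$ whose critical points have finite orbits and are not periodic. Then the Julia set of $g$ is $\CC$. Moreover, there are $\gamma>1$ and an orbifold metric on $\CC$ in which $g$ multiplies the length of every path by at least $\gamma$.
\end{thmm}

Here an orbifold metric is a conformal metric which is smooth and positive outside a finite set. Near each point of this set it is comparable, in a local coordinate $\zeta$, to $|\zeta|^{1/\nu-1}|d\zeta|$ with $\nu\in\N$. In particular, it dominates a positive multiple of the spherical metric.

We need two standard consequences of Theorem~M. The first is that $\bigcup_lg^{-l}(0)$ is dense in $\CC$, as the backward orbit of a point of the Julia set is dense in the Julia set. We include a proof of the second.

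\begin{lemma}\label{shrink}
There are $\eta,C>0$ such that $\diam E\leq C\gamma^{-j}$ whenever $j\in\N$, $E\subset\CC$ is connected and $\diam g^j(E)<\eta$.
\end{lemma}

\begin{proof}
Cover $\CC$ by finitely many open spherical discs such that the closure of each contains no point of $\{\infty,1,-1\}$, except possibly its center. Let $\eta$ be a Lebesgue number of this cover. Then $E$ lies in a component $D'$ of $g^{-j}(D)$, where $D$ is one of the discs. The covering $g^j:D'\to D$ can be branched only over the center of $D$. Hence the center has exactly one preimage in $D'$. Every point of $D'$ is joined to this preimage by a lift of a radial segment of $D$. The orbifold lengths of the radial segments are bounded, so those of the lifts are $O(\gamma^{-j})$.
\end{proof}

\subsection{The escaping region}

For $z=(w,x,y)$, let $N(z)=\max\{|x|,|y|\}$ and consider the open set
$$
V=\bigl\{z\in\C^3:N(z)>\max\{\lambda,|w|\}\bigr\}.
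$$
The ratio $s(z)=x/y$ is a holomorphic map from $V$ to $\CC$. We abbreviate $N_k=N\circ G^k$ and $s_k=s\circ G^k$.

\begin{lemma}\label{escape}
We have $G(V)\subseteq V$, and the orbit of almost every point of $\C^3$ enters $V$. Furthermore, on $V$,
\begin{equation}\label{basic}
N_1\geq2N,\qquad N_1\geq|x|^{13}N^4-\lambda N,\qquad \chi(s_1,g(s))\leq2\lambda N/N_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in V$ and $H=(p(x,y),x^{17})$. Then
$$
\|H\|=|x|^{13}\max\{|x^4-2y^4|,|x|^4\}\geq|x|^{13}N^4,\qquad\|(x_1,y_1)-H\|\leq\lambda N.
$$
This gives the second inequality in (\ref{basic}). If $|x|\geq1$, then $N_1\geq N^4-\lambda N\geq2N$. If $|x|<1$, then $N=|y|$ and $N_1\geq\lambda N-1\geq2N$. Since $|w_1|\leq N$, we get $z_1\in V$.

If $x\neq0$, the ratio of the components of $H$ is $g(s)$. Hence $\chi(s_1,g(s))$ is the Euclidean distance from $(x_1,y_1)$ to the line $\C H$, divided by the Euclidean length of $(x_1,y_1)$. The third inequality follows for $x\neq0$, and by continuity for $x=0$.

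Suppose now that the orbit of a point never enters $V$. Then $N_k\leq\max\{\lambda,|w_k|\}$ and $|w_{k+1}|\leq a\max\{\lambda,|w_k|\}$ for all $k$. Hence the orbit enters the compact set
$$
K=\{z:\|z_k\|\leq\lambda\ \text{for all}\ k\in\Z_+\}.
$$
Since $G(K)\subseteq K$ and $\vol G(K)=4\vol K$, we have $\vol K=0$. Thus $\bigcup_kG^{-k}(K)$ is a null set.
\end{proof}

If $0<\delta\leq1$ and $|s|\geq\delta$, then $|x|\geq\delta N$. Therefore (\ref{basic}) shows that, for each fixed $\delta$,
\begin{equation}\label{regular}
\chi(s_1,g(s))=O(N^{-16})\quad\text{as $N\to\infty$, uniformly on $\{z\in V:|s(z)|\geq\delta\}$}.
\end{equation}

\subsection{Sets that miss $\Omega$}

\begin{lemma}\label{const}
Let $\phi_j:\D\to\C^3$ be holomorphic maps with values in $V\setminus\Omega$. Assume that $N\circ\phi_j\to\infty$ uniformly and that $s\circ\phi_j\to\sigma$ locally uniformly in the metric $\chi$. Then $\sigma$ is constant.
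\end{lemma}

\begin{proof}
Otherwise $\sigma(\D)$ is open, and there are $\zeta_0\in\D$ and $l\in\N$ with $g^l(\sigma(\zeta_0))=0$. Since $0$ is not periodic, $g^i(\sigma(\zeta_0))\neq0$ for $0\leq i<l$. Take a small closed disc $\Delta\subset\D$ centered at $\zeta_0$ such that $g^i\circ\sigma$ has no zeros in $\Delta$ for $i<l$, while $|g^l\circ\sigma|<1$ on $\Delta$ and $g^l\circ\sigma$ has no zeros on $\partial\Delta$.

By (\ref{regular}) and induction on $i$, $s_i\circ\phi_j\to g^i\circ\sigma$ uniformly on $\Delta$ for $0\leq i\leq l$. Let $j$ be large and write $G^l\circ\phi_j=(w,x,y)$. Then $|x/y|<1$ on $\Delta$. Since the map takes values in $V$, we get $|y|=N_l\circ\phi_j>\max\{2,|w|\}$ on $\Delta$. By Hurwitz's theorem, $x$ has a zero in $\Delta$. On $\partial\Delta$, the ratio $|x/y|$ has a positive lower bound independent of $j$, so $|x|>1$ there. By Lemma~\ref{entry}, $G^l(\phi_j(\Delta))$ meets $\Omega$. This is impossible because $G(\Omega)=\Omega$.
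\end{proof}

We combine this with the rescaling lemma of Zalcman \cite{zal}.

\begin{thmz}
Let $\{f_j\}$ be a non-normal sequence of holomorphic maps from $\D$ to $\CC$. Then there are points $\zeta_j$ in a compact subset of $\D$ and positive numbers $\varepsilon_j\to0$ such that a subsequence of $f_j(\zeta_j+\varepsilon_j\zeta)$ converges locally uniformly on $\C$ to a non-constant meromorphic function.
\end{thmz}

\begin{corollary}\label{osc}
Let $B_0\subset V\setminus\Omega$ be a ball and $B_1$ be a smaller concentric ball. Then $\diam s_k(B_1)\to0$ as $k\to\infty$.
\end{corollary}

\begin{proof}
It suffices to show that the differentials of $s_k$, measured in the spherical metric, tend to $0$ uniformly on $B_1$. If they do not, there are integers $k_j\to\infty$ and affine maps $\psi_j:\D\to B_0$ such that the spherical derivatives of $f_j=s_{k_j}\circ\psi_j$ at $0$ are bounded away from zero. If $\{f_j\}$ is normal, it has a subsequence with a non-constant limit. If it is not normal, Theorem~Z gives the same conclusion after composing $\psi_j$ with suitable affine maps of $\D$ into itself. Since $N_k\geq2^k$ on $V$, both cases contradict Lemma~\ref{const} for $\phi_j=G^{k_j}\circ\psi_j$.
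\end{proof}

\section{Proof of Theorem~\ref{dense}}\label{s4}

Suppose that $\Omega$ is not dense. The interior of $\C^3\setminus\Omega$ is $G$-invariant, and so by Lemma~\ref{escape} it contains a ball $B_0\subset V$. Let $B_1$ be a smaller concentric ball.

By Corollary~\ref{osc}, for each large $k$ either $|s_k|\leq2$ on all of $B_1$, or $|s_k|\geq1/2$ on all of $B_1$. Put $h_k=\log|y_k|$ in the first case and $h_k=\log|x_k|$ in the second. Then $h_k$ is a positive pluriharmonic function on $B_1$, and $h_k\leq\log N_k\leq h_k+\log2$. By Harnack's inequality, there is a smaller concentric ball $B$, independent of $k$, such that $\sup_Bh_k\leq1.005\inf_Bh_k$. Denote
$$
m_k=\inf_BN_k,\qquad M_k=\sup_BN_k,\qquad d_k=\diam s_k(B).
$$
Then $m_k$ increases to infinity, $d_k\to0$ and
\begin{equation}\label{harnack}
M_k\leq m_k^{1.01}\quad\text{for all large $k$}.
\end{equation}
We shall reach a contradiction with the equality $\vol G^k(B)=4^k\vol B$ in three steps.

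\subsection{Fast growth}

Let us call $k$ {\it fast} if $m_{k+1}\geq m_k^2$. By (\ref{basic}) and (\ref{harnack}), for every large fast $k$,
\begin{equation}\label{pseudo}
\chi(s_{k+1},g(s_k))\leq2\lambda M_k/m_{k+1}\leq m_k^{-1/2}\quad\text{on $B$}.
\end{equation}

\begin{lemma}\label{fast}
Every sufficiently large $k$ is fast.
\end{lemma}

\begin{proof}
We start with two observations. The first is that
\begin{equation}\label{test}
\text{a large $k$ is fast if $|x_k|\geq m_k^{-1/8}$ at some point of $B$}.
\end{equation}
Indeed, at such a point $|x_k|\geq N_k^{-1/8}$, and (\ref{basic}) gives $N_{k+1}\geq N_k^{19/8}-\lambda N_k\geq m_k^{9/4}$. By (\ref{harnack}), $m_{k+1}^{1.01}\geq m_k^{9/4}$, which proves (\ref{test}).

For the second, note that the map $z\mapsto(x_k,y_k,x_{k+1})$ is injective and that its Jacobian has modulus $2^ka$. Estimating the volume of the image of $B$, we get
$$
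4^ka^2\vol B\leq\pi^3M_k^4\sup_B|x_{k+1}|^2.
$$
Therefore
\begin{equation}\label{lower}
\sup_B|x_{k+1}|>M_k^{-2}\quad\text{for all large $k$}.
\end{equation}

There are infinitely many fast $k$. Otherwise (\ref{test}) would provide $j$ such that $|x_k|\leq1$ on $B$ for all $k\geq j$. Then $|y_j|=N_j\geq2$ on $B$, and Lemma~\ref{stay} would apply to a ball contained in $G^j(B)$. This is impossible since $G^j(B)$ misses $\Omega$.

It remains to show that if $k$ is large and fast, then so is $k+1$.

{\bf Case 1:} $|s_{k+1}|\geq1/2$ at some point of $B$. At this point $|x_{k+1}|\geq N_{k+1}/2\geq1$, and (\ref{test}) applies.

{\bf Case 2:} $|s_{k+1}|<1/2$ on $B$. By (\ref{pseudo}), $|1-2s_k^{-4}|<1$ on $B$. Hence $|s_k|>1$, that is, $|x_k|=N_k$ on $B$. By (\ref{basic}) and (\ref{harnack}), $m_{k+1}\geq m_k^{17}/2\geq M_k^{16}$. Now (\ref{lower}) gives $\sup_B|x_{k+1}|>m_{k+1}^{-1/8}$, and (\ref{test}) applies again.
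\end{proof}

\subsection{A power bound for $d_k$}

\begin{lemma}\label{power}
There is $c>0$ such that $d_k\leq m_k^{-c}$ for all large $k$.
\end{lemma}

\begin{proof}
Let $\Lambda\geq2$ be a Lipschitz constant of $g$ in the metric $\chi$. By Lemma~\ref{fast}, the estimate (\ref{pseudo}) holds for all large $k$. For such $k$ and every $j\in\N$,
$$
\chi(s_{k+j},g^j(s_k))\leq(1+\Lambda+\dots+\Lambda^{j-1})m_k^{-1/2}\leq\Lambda^jm_k^{-1/2}\quad\text{on $B$}.
$$
Let $j$ be the integer part of $\log m_k/(4\log\Lambda)$. Then
$$
\diam g^j(s_k(B))\leq d_{k+j}+2m_k^{-1/4}\to0\quad\text{as $k\to\infty$}.
$$
Since $s_k(B)$ is connected, Lemma~\ref{shrink} yields $d_k\leq C\gamma^{-j}$ for large $k$. Thus any positive $c<\log\gamma/(4\log\Lambda)$ will do.
\end{proof}

\subsection{The volume estimate}

The exponent $c$ may be small, but it can be improved along a subsequence. Let $\sigma_k$ be the value of $s_k$ at the center of $B$. By (\ref{pseudo}), the set of limit points of the sequence $\{\sigma_k\}$ is mapped into itself by $g$. It contains a point $\sigma$ whose forward orbit, including $\sigma$ itself, avoids $\{0,\infty\}$. Indeed, take any limit point. If its orbit meets $\{0,\infty\}$, then the fixed point $-1$ is also a limit point, and we take $\sigma=-1$.

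Choose an infinite set $A\subset\N$ along which $\sigma_k\to\sigma$, and fix $l\in\N$ with $2^lc\geq16$. In what follows $k\to\infty$ in $A$. By (\ref{pseudo}) and the relation $d_k\to0$, we have $s_{k+i}\to g^i(\sigma)$ uniformly on $B$ for $0\leq i\leq l$. None of the points $g^i(\sigma)$ is critical, so $g$ is bi-Lipschitz near each of them. None of them is $0$, so (\ref{regular}) is applicable. Consequently,
$$
d_{k+i}=O\bigl(\diam g(s_{k+i}(B))\bigr)=O\bigl(d_{k+i+1}+m_k^{-16}\bigr)\quad\text{for $0\leq i<l$}.
$$
By Lemmas~\ref{fast} and~\ref{power}, $d_{k+l}\leq m_{k+l}^{-c}\leq m_k^{-2^lc}\leq m_k^{-16}$. Hence $d_k=O(m_k^{-16})$.

Since $\sigma\neq\infty$, the chordal and the Euclidean distances are comparable near $\sigma$. Thus there is $C>0$ such that for all large $k\in A$,
$$
G^k(B)\subset\bigl\{(w,x,y):|w|\leq M_k,\ |y|\leq M_k,\ |x-\sigma_ky|\leq CM_km_k^{-16}\bigr\}.
$$
It follows that
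$$
4^k\vol B=\vol G^k(B)\leq\pi^3C^2M_k^6m_k^{-32}.
$$
By (\ref{harnack}), the right-hand side tends to $0$. This contradiction proves Theorem~\ref{dense}.

\section{Proof of Theorem~\ref{shape}}\label{s5}

We already know from Lemma~\ref{trap} that $\Omega$ is an invariant domain. The map $\Phi$ and the function $\Gamma$ are obtained by the usual limiting procedures, compare with \cite{rr} and \cite{sib}.

\subsection{The linearization}

Let $\Phi_k=L^{-k}\circ G^k$. Each $\Phi_k$ is an automorphism with Jacobian $1$, and
$$
\Phi_{k+1}(z)-\Phi_k(z)=L^{-k-1}\bigl(0,\ p(x_k,y_k),\ x_k^{17}\bigr).
$$
Let $z\in T$. By (\ref{psmall}) and Lemma~\ref{trap}, the first two components of this vector have moduli at most $9a^{-1}2^{-12k}\theta(z)^{12}r(z)$. The third has modulus at most $\lambda^{-k-1}$. Hence $\Phi_k$ converges uniformly on $T$. Since $\Phi_{k+j}=L^{-j}\circ\Phi_k\circ G^j$, it converges locally uniformly on $\Omega$ to a holomorphic map $\Phi$ with $\Phi\circ G=L\circ\Phi$. A locally uniform limit of injective holomorphic maps is injective if its Jacobian does not vanish. Thus $\Phi$ is injective. Summing the above estimates, we also see that $E(z)=\Phi(z)-z$ satisfies
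\begin{equation}\label{error}
r(E(z))\leq10a^{-1}\theta(z)^{12}r(z),\qquad|E_3(z)|\leq1\quad\text{for $z\in T$},
\end{equation}
where $E_3$ is the third component of $E$.

It remains to verify that each $z^*\in\C^3$ belongs to $\Phi(\Omega)$. Fix $\delta\in(0,1/8)$ with $20a^{-1}(4\delta)^{12}\leq1$. The set $\Phi(\Omega)$ is invariant under $L^{-1}$, and $\theta(L^kz^*)\to0$ because $a\lambda^{1/3}=1/8$. So we may assume that $\theta(z^*)\leq\delta$. On the closed polydisc
$$
Q=\bigl\{z:r(z-z^*)\leq\delta/\rho(z^*),\ |y-y^*|\leq1\bigr\}
$$
we have $r(z)\leq2\delta/\rho(z^*)$ and $\rho(z)\leq2\rho(z^*)$. Hence $\theta(z)\leq4\delta$ and $Q\subset T$. By (\ref{error}), the map $z\mapsto z^*-E(z)$ takes $Q$ into itself. It has a fixed point $z$ by Brouwer's theorem, and then $\Phi(z)=z^*$. This proves (\ref{shape}.1).

\subsection{The Green function}

Choose $C>0$ such that $\log^+\|G(z)\|\leq17\log^+\|z\|+16C$ for all $z$. Then the plurisubharmonic functions $17^{-k}(\log^+\|G^k\|+C)$ form a decreasing sequence. Hence $\Gamma$ exists, is plurisubharmonic and satisfies $0\leq\Gamma(z)\leq\log^+\|z\|+C$. By Lemma~\ref{trap}, the orbits in $\Omega$ grow at most exponentially, so $\Gamma=0$ on $\Omega$.

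On the line $z=(0,\zeta,-\zeta)$, induction shows that
$$
(x_k,y_k)=(-1)^k\bigl(\zeta^{17^k},-\zeta^{17^k}\bigr)+\text{terms of lower degree}.
$$
By Jensen's formula, the mean of $17^{-k}\log|y_k|$ over the circle $|\zeta|=R$ is at least $\log R$. By monotone convergence, so is the mean of $\Gamma$. Therefore, for $R\geq1$, the functions $\Gamma_R(z)=\Gamma(Rz)-\log R$ satisfy
$$
\Gamma_R(z)\leq\log^+\|z\|+C\quad\text{and}\quad\max_{\|z\|\leq1}\Gamma_R(z)\geq0.
$$
A sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence convergent in $L^1_{\rm loc}$, see \cite[Theorem~3.2.12]{hor}. Hence the integrals of $|\Gamma_R|$ over the unit polydisc are bounded. Since $\Gamma_R(z)=-\log R$ whenever $\Gamma(Rz)=0$, we obtain
$$
\vol\{z:\|z\|\leq1,\ \Gamma(Rz)=0\}=O(1/\log R).
$$
Rescaling gives (\ref{shape}.2).

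\section{Proof of Theorem~\ref{main}, Corollary~\ref{alln} and Proposition~\ref{low}}\label{s6}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{alln}}

The equations (\ref{F}) can be solved polynomially for $t$, $x$, $y$ and $w$, in this order. Thus $F$ is a polynomial automorphism. It fixes the origin, and the eigenvalues of $F'(0)$ are $\frac1{256}$, $\frac14$, $-\frac14$ and $\frac18$.

For $q=(t,w,x,y)$ with $t\neq0$, let $\Theta(q)=(tw,tx,t^{-3}y)$. Direct substitution shows that both $\Theta(F(q))$ and $G(\Theta(q))$ are equal to
$$
\bigl(atx,\ atw+tx^{13}(t^{16}x^4-2y^4),\ \lambda t^{-3}y+t^{17}x^{17}\bigr).
$$
Hence, writing $z_k=(w_k,x_k,y_k)=G^k(\Theta(q))$, we have
$$
F^k(q)=\bigl(2^{-8k}t,\ 2^{8k}t^{-1}w_k,\ 2^{8k}t^{-1}x_k,\ 2^{-24k}t^3y_k\bigr).
$$
If $\Theta(q)\in\Omega$, then Lemma~\ref{trap} gives $r(z_k)=O(2^{-10k})$ and $y_k=O(2^{21k})$, so $F^k(q)\to0$. Conversely, if $F^k(q)\to0$, then $r(z_k)=o(2^{-8k})$ and $\rho(z_k)=O(2^{8k})$. Hence $\theta(z_k)\to0$ and $\Theta(q)\in\Omega$. We have shown that
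$$
\A\cap\{t\neq0\}=\Theta^{-1}(\Omega).
$$
Thus for each fixed $t\neq0$, the corresponding slice of $\A$ is the image of $\Omega$ under an invertible linear map of $\C^3$. By Theorem~\ref{dense}, these slices are dense, and so $\A$ is dense in $\C^4$. By (\ref{shape}.2), their complements have infinite measure. Fubini's theorem now gives $\vol(\C^4\setminus\A)=\infty$, and Theorem~\ref{main} is proved.

For $n\geq4$, consider the map $(q,v)\mapsto(F(q),v/2)$ of $\C^4\times\C^{n-4}$. The basin of the origin is $\A\times\C^{n-4}$. It is proper, and hence a Fatou--Bieberbach domain. Since it is open and dense, its boundary coincides with its complement, which has infinite measure. This proves Corollary~\ref{alln}.

\subsection{Proof of Proposition~\ref{low}}

Automorphisms of $\C$ are affine, so only $n=2$ needs attention. We use the following result of \cite{fm}.

\begin{thmfm}
A polynomial automorphism of $\C^2$ is polynomially conjugate either to a map $(x,y)\mapsto(\alpha x+P(y),\beta y+b)$, where $P$ is a polynomial, or to a composition of generalized H\'enon maps. In the second case, the orbits of all points of some non-empty open set tend to infinity.
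\end{thmfm}

In the second case no basin is dense. In the first case, an attracting fixed point exists only if $|\alpha|<1$ and $|\beta|<1$. Then along every orbit the second coordinate converges, and therefore so does the first. The limit is the only fixed point, whose basin is thus $\C^2$.

\section{Concluding remarks and open questions}\label{s7}

The variable $t$ allows us to turn a volume expanding map into one with an attracting fixed point. One may try to save this variable by taking $|\lambda|<1$ in (\ref{G}). Then the region $V$ is no longer invariant, and the volume arguments of Lemma~\ref{escape} and Section~\ref{s4} break down. In particular, we do not know how to exclude other attracting cycles. This leaves exactly one dimension undecided.

\begin{question}
Is there a polynomial automorphism of $\C^3$ with a dense proper basin$\,?$
\end{question}

Our basins are large in the sense of topology, but the Green function forces their complements to be large in the sense of measure. We do not know whether this is unavoidable for polynomial maps.

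\begin{question}
Must the complement of a proper basin of a polynomial automorphism of $\C^n$ have positive Lebesgue measure$\,?$
\end{question}

The degree of $F$ is $37$. The exponents were chosen to keep the estimates short, and we have not tried to minimize them.

\begin{question}
What is the least degree of a polynomial automorphism of $\C^4$ with a dense proper basin$\,?$
\end{question}

\end{document}
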